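\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}{Corollary}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\bA}{{\bf A}}

\begin{document}
\title{Non-orientable amalgams and the duality problem for linear lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of J\'onsson shows that lattices of permuting equivalence relations, also called linear lattices, obey the law of Desargues. We ask whether they also obey the duality principle of projective geometry, and we prove that they do not. For every prime $p$ we give an identity that holds in all linear lattices and whose dual fails in the lattice of normal subgroups of a finite $p$-group of class $p$. No smaller class is possible. Thus neither the class of linear lattices, nor the variety it generates, nor the congruence variety of groups is self-dual.

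The examples can be described by twisting the inclusion maps of an amalgam, as in the classification of Curtis-Tits amalgams by Blok and Hoffman. Our amalgams consist of elementary abelian groups and fall into orientable and non-orientable ones. We realize the non-orientable ones inside abelian normal subgroups of finite $p$-groups and show that the dual identity detects the twist.
\end{abstract}
\maketitle

\section{Introduction}
A lattice is called \emph{linear}, or of \emph{type 1}, if it is isomorphic to a sublattice of the lattice of equivalence relations on a set in which any two relations permute. The join of two relations is then their relational product. The subspaces of a vector space, the submodules of a module and the normal subgroups of a group all form linear lattices.

These lattices were studied by J\'onsson \cite{Jon53,Jon54}, who showed that they satisfy the Arguesian identity, a lattice form of the theorem of Desargues. Haiman developed a proof theory for them \cite{Hai85} and later found Arguesian lattices that are not linear \cite{Hai87}. P\'alfy and Szab\'o \cite{PalSza95} found an identity that holds for the subgroups of every abelian group but fails for the normal subgroups of a certain $2$-group. See \cite{Wor24} for a survey.

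So the linear lattices lie strictly between the lattices of subgroups of abelian groups and the Arguesian lattices. Both of these classes are \emph{self-dual}, that is, closed under reversing the order. For the first this follows by taking characters, and for the second it is a theorem of J\'onsson \cite{Jon72}. The identities of submodule lattices over any fixed ring are also closed under duality \cite{HutCze78}. This leads to an old question which, to our knowledge, has remained open: is the dual of a linear lattice linear? If not, is it at least true that the dual of an identity of linear lattices is again such an identity? In this paper we answer both questions in the negative.

\medskip

We fix a prime $p$, and we write $\cN(G)$ for the lattice of normal subgroups of a group $G$. An inequality $\lambda\le\rho$ between lattice terms is regarded as an identity. Its \emph{dual} is $\rho^*\le\lambda^*$, where the star interchanges joins and meets. We shall prove the following.

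\begin{mainthm}\label{main:duality}
For every prime $p$ there exist an identity that holds in all linear lattices and a finite $p$-group $G$ of nilpotency class $p$ such that the dual identity fails in $\cN(G)$. On the other hand, if $G$ is a finite $p$-group of class less than $p$, then the dual of $\cN(G)$ is linear.
\end{mainthm}

The identity is written out in Definition~\ref{dfn:identity}. It has $8p-2$ variables, and for $p=2$ twelve are enough. Since the obstruction is an identity, the dual of $\cN(G)$ is not even a homomorphic image of a linear lattice. Recall that the \emph{congruence variety} of a class of groups is the variety generated by their lattices of normal subgroups.

\begin{maincor}\label{main:classes}
The class of linear lattices is not self-dual, and neither is the variety that it generates. The same holds for the congruence variety of all groups, of the finite $p$-groups for any given $p$, and of any variety of groups containing the dihedral group of order $8$.
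\end{maincor}

We also extend the theorem of P\'alfy and Szab\'o to every prime, and in particular to groups of odd order.

\begin{maincor}\label{main:abelian}
For every prime $p$, some identity that holds in the subgroup lattices of all abelian groups fails in the lattice of normal subgroups of a finite $p$-group.
\end{maincor}

Our description of the examples parallels the work of Blok and Hoffman \cite{BloHof09} on Curtis-Tits amalgams. They keep the groups of an amalgam fixed, alter the inclusion maps by automorphisms, and record the alteration as a pointing of a graph of groups. A pointing can be moved along the diagram, and all that remains of it is a global invariant. Their orientable amalgams have the expected completions, while non-orientable ones can have completions of a new kind. We use their terminology for amalgams of elementary abelian $p$-groups over the complete bipartite graph $K_{m,n}$. We call them rectangular amalgams; the terms in the next statement are defined in Section~\ref{sec:amalgams}.

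\begin{mainthm}\label{main:amalgams}
The isomorphism classes of rectangular amalgams over $K_{m,n}$ correspond bijectively to the elements of $\FF_p$. Only the orientable class, which corresponds to $0$, has a non-collapsing abelian completion. If $m=2p-1$ and $n=2p$, then every class has a normal completion that is a finite $p$-group of class at most $p$.
\end{mainthm}

The classification is elementary, and the work lies in the last assertion. Completions of rectangular amalgams have been studied under another name in quantum information theory, as operator solutions of linear systems \cite{CleLiuSlo17}. For $p=2$ the basic example is the square of Mermin and Peres \cite{Mer90,Per90}, and our invariant is the parity used by Arkhipov \cite{Ark12}. For odd $p$, Qassim and Wallman \cite{QasWal20} showed that the direct analogue of this square does not exist. Slofstra and Zhang \cite{SloZha24} obtained solutions over larger graphs, possibly of infinite dimension. The lattice problem requires more than a solution, since the vertex groups must lie in abelian \emph{normal} subgroups. Our groups are finite, so they also give matrix solutions for every $p$ (Corollary~\ref{cor:matrices}).

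Section~\ref{sec:amalgams} introduces and classifies rectangular amalgams. Their completions are built in Section~\ref{sec:completions}, where Theorem~\ref{main:amalgams} is proved. Section~\ref{sec:identity} establishes the identity. In Section~\ref{sec:twists} we prove Theorem~\ref{main:duality} and its corollaries.

\section{Rectangular amalgams}\label{sec:amalgams}
Let $I$ and $J$ be disjoint finite sets with at least two elements each, and fix an element $o\in J$. Let $\Gamma$ be the complete bipartite graph with vertex set $V=I\cup J$ and edge set $E=I\times J$. We call the elements of $I$ \emph{rows} and those of $J$ \emph{columns}. The set of edges on a vertex $v$ is denoted by $E(v)$.

For $e\in E$, let $M_e$ be the elementary abelian $p$-group with basis $z,b_e$. For $v\in V$, let $M_v$ be the elementary abelian $p$-group generated by $z$ and the $b_e$ with $e\in E(v)$, subject only to $\prod_{e\in E(v)}b_e=1$.

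\begin{definition}\label{dfn:amalgam}
A \emph{pointing} is a collection $\delta=\{\delta_{v,e}\mid v\in V,\ e\in E(v)\}$ of elements of $\FF_p$. The \emph{rectangular amalgam} $\cA_\delta$ consists of the groups $M_v$ and $M_e$ and the inclusion maps
$$\varphi_{v,e}\colon M_e\to M_v,\qquad z\mapsto z,\quad b_e\mapsto b_ez^{\delta_{v,e}}.$$
We put
$$c_v(\delta)=\sum_{e\in E(v)}\delta_{v,e},\qquad
\Phi(\delta)=\sum_{j\in J}c_j(\delta)-\sum_{i\in I}c_i(\delta),$$
and call $\cA_\delta$ \emph{orientable} if $\Phi(\delta)=0$.
\end{definition}

\begin{definition}\label{dfn:completion}
A \emph{completion} of $\cA_\delta$ is a group $D$ with homomorphisms $\phi_v\colon M_v\to D$ and $\phi_e\colon M_e\to D$ satisfying $\phi_v\circ\varphi_{v,e}=\phi_e$. As $\Gamma$ is connected, all of them send $z$ to the same element, again denoted by $z$. The completion is \emph{non-collapsing} if $z\ne1$ in $D$. It is \emph{normal} if it is non-collapsing and each $\phi_v(M_v)$ lies in an abelian normal subgroup $N_v$ of $D$.
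\end{definition}

Write $g_e=\phi_e(b_e)$. To give a completion is then to give elements $z$ and $g_e$ of $D$, of order dividing $p$, such that for each $v\in V$ the elements $z$ and $g_e$ ($e\in E(v)$) commute with one another and
\begin{equation}\label{eqn:lines}
\prod_{e\in E(v)}g_e=z^{c_v(\delta)}.
\end{equation}

\subsection{Isomorphisms}
Let $\bA_v$ be the group of automorphisms of $M_v$ that act trivially on $\langle z\rangle$ and on $M_v/\langle z\rangle$, and define $\bA_e$ in the same way. These groups and the restriction maps between them take the place of the graph of groups in \cite{BloHof09}.

\begin{definition}
An \emph{isomorphism} $\cA_\delta\to\cA_{\delta'}$ is a collection of elements $\theta_v\in\bA_v$ and $\theta_e\in\bA_e$ such that $\theta_v\circ\varphi_{v,e}=\varphi'_{v,e}\circ\theta_e$ for all $e\in E(v)$.
\end{definition}

Composing a completion with an isomorphism changes neither $z$ nor the images of the groups $M_v$. In particular it preserves normality.

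\begin{proposition}\label{prop:classification}
The amalgams $\cA_\delta$ and $\cA_{\delta'}$ are isomorphic if and only if $\Phi(\delta)=\Phi(\delta')$. Every value of $\Phi$ is taken by a pointing with $c_v=0$ for all $v\ne o$.
\end{proposition}
\begin{proof}
The elements of $\bA_e$ are the maps $b_e\mapsto b_ez^{t_e}$ with $t_e\in\FF_p$. Those of $\bA_v$ are the maps $b_e\mapsto b_ez^{s_{v,e}}$ with $\sum_{e\in E(v)}s_{v,e}=0$. They form an isomorphism precisely when $\delta_{v,e}+s_{v,e}=\delta'_{v,e}+t_e$. So an isomorphism exists if and only if the equations
$$\sum_{e\in E(v)}t_e=c_v(\delta)-c_v(\delta')\qquad(v\in V)$$
have a solution. Subtracting the sum of the row equations from the sum of the column equations gives $0=\Phi(\delta)-\Phi(\delta')$.

Conversely, assume that $\Phi(\delta)=\Phi(\delta')$. Choose a spanning tree rooted at $o$ and put $t_e=0$ outside it. Working inward from the leaves we can solve the equations for all $v\ne o$. The equation for $o$ then follows from the same subtraction.

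For the last claim, take $\delta$ to be zero except at one pair $(o,e)$.
\end{proof}

\begin{corollary}\label{cor:abelian}
A rectangular amalgam has a non-collapsing abelian completion if and only if it is orientable.
\end{corollary}
\begin{proof}
In an abelian completion we can multiply all the $g_e$ by rows or by columns, and \eqref{eqn:lines} gives $z^{\Phi(\delta)}=1$. If $\Phi(\delta)=0$, we may assume that $\delta=0$ and take $D=\langle z\rangle$ with all $g_e=1$.
\end{proof}

\begin{remark}\label{rem:square}
Let $p=2$ and $|I|=|J|=3$. With
$X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, the Mermin-Peres square is
$$\begin{array}{ccc}
X\otimes1&1\otimes X&X\otimes X\\
1\otimes Z&Z\otimes1&Z\otimes Z\\
X\otimes Z&Z\otimes X&XZ\otimes ZX.
\end{array}$$
Each row and each column consists of commuting involutions. Their product is $1$, except in the last column, where it is $z=-1$. The entries generate a central product $D$ of two dihedral groups of order $8$, and every subgroup of $D$ containing $z$ is normal. So $D$ is a normal completion of the non-orientable amalgam over $K_{3,3}$.
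\end{remark}

\section{Completions of non-orientable amalgams}\label{sec:completions}
In this section $|I|=2p-1$ and $|J|=2p$. We write $J$ as a disjoint union
$$J=\Lambda\cup\{o,y_1,\ldots,y_p\},\qquad |\Lambda|=p-1.$$
The completion will be a quotient of a group of units in a truncated free algebra. Words with two letters on a common vertex play a role like that of words with a repeated letter in Milnor's link groups \cite{Mil54}, except that we retain one linear form on them. The functions defining this form were suggested by the chessboard complexes used in Tverberg-type theorems (see \cite{BlaMatZie15}), but we need no result about those complexes.

\subsection{Balanced functions}
\begin{definition}
A function from $I^p$ or $J^p$ to $\FF_p$ is \emph{balanced} if its sum over any one argument is zero, whatever the values of the other $p-1$ arguments.
\end{definition}

Define $f\colon I^p\to\FF_p$ to be $1$ on tuples with distinct entries and $0$ on all others. This function is symmetric. It is also balanced, because $p-1$ distinct elements of $I$ leave exactly $p$ choices for a further one.

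\begin{lemma}\label{lem:functions}
There are functions $h_0,h_1\colon J^p\to\FF_p$ such that
\begin{itemize}
\item[(a)] $h_0-h_1$ is balanced;
\item[(b)] $h_0$ is symmetric, and $h_1$ vanishes on all tuples with a repeated entry;
\item[(c)] $h_0(j,\ldots,j)=0$ for $j\ne o$, and $h_0(o,\ldots,o)=-1$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\tau=(\tau_1,\ldots,\tau_p)\in(J\setminus\Lambda)^p$. Call a family $(j_s)$, indexed by some of the positions $1,\ldots,p$, \emph{admissible} if $j_s\in\Lambda\cup\{\tau_s\}$ for each $s$ and no element of $\Lambda$ occurs twice. Its \emph{weight} is the number of $s$ with $j_s=\tau_s$. An admissible $p$-tuple has positive weight, since $|\Lambda|<p$. Let $h_\tau$ take the value
$$\alpha_k=(-1)^{k-1}(k-1)!$$
on admissible $p$-tuples of weight $k$, and the value $0$ elsewhere.

Fix all arguments except $j_s$ and sum $h_\tau$ over $j_s$. If the fixed family is not admissible, the sum is $0$. Suppose that it is admissible of weight $k$. It then omits exactly $k$ elements of $\Lambda$. So the sum is $\alpha_{k+1}+k\alpha_k=0$ if $k\ge1$, and it is $\alpha_1=1$ if $k=0$. In other words, the sum is $1$ if the fixed arguments are the elements of $\Lambda$ in some order, and $0$ otherwise. This does not depend on $\tau$.

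Now put $h_0=h_{(o,\ldots,o)}$ and $h_1=h_{(y_1,\ldots,y_p)}$. We have just proved (a), and (b) is clear from the definition. The only constant tuple admissible for $h_0$ is $(o,\ldots,o)$, and $\alpha_p=-1$ by Wilson's theorem. This gives (c).
\end{proof}

\subsection{An invariant character}
Let $F$ be the free associative $\FF_p$-algebra with $1$ on letters $x_e$ ($e\in E$), modulo all words of length greater than $p$. Let $P$ be the commutative polynomial algebra on the same letters, modulo all monomials of degree greater than $p$. The natural map $F\to P$ is written $u\mapsto\bar u$. We use the following two-sided ideals of $F$.
\begin{itemize}
\item $F_+$ is generated by all the letters.
\item $F_v$ is generated by the letters $x_e$ with $e\in E(v)$.
\item $B=\sum_{v\in V}F_v^2$.
\item $K$ is generated by the sums $\ell_v=\sum_{e\in E(v)}x_e$, for $v\in V$.
\end{itemize}
Thus $B$ is spanned by the words $x_{(i_1,j_1)}\cdots x_{(i_k,j_k)}$ in which a row index or a column index is repeated.

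Define linear forms $T\colon F\to\FF_p$ and $S\colon P\to\FF_p$ as follows. Both vanish in degrees less than $p$. For $w=x_{(i_1,j_1)}\cdots x_{(i_p,j_p)}$ put
\begin{align*}
T(w)&=f(i_1,\ldots,i_p)\,(h_0-h_1)(j_1,\ldots,j_p),\\
S(\bar w)&=f(i_1,\ldots,i_p)\,h_0(j_1,\ldots,j_p).
\end{align*}
The form $S$ is well defined because $f$ and $h_0$ are symmetric.

\begin{lemma}\label{lem:forms}
We have $T(K)=0$, and $T(u)=S(\bar u)$ for all $u\in B$.
\end{lemma}
\begin{proof}
The ideal $K$ is spanned by the homogeneous elements $w\ell_vw'$, where $w$ and $w'$ are words. Only those of degree $p$ matter. If $v$ is a row, $T$ vanishes on them because $h_0-h_1$ is balanced. If $v$ is a column, it does so because $f$ is balanced.

Next let $w\in B$ be a word of length $p$. If a row index is repeated, then $f$ vanishes. If a column index is repeated, then $h_1$ vanishes. In both cases $T(w)=S(\bar w)$.
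\end{proof}

Since $F_+^{p+1}=0$, the group $U=1+F_+$ is a finite $p$-group of class at most $p$. Its subgroups $1+F_v$ and $1+B$ are normal. For $u\in B$ put
$$\log(1+u)=\sum_{k=1}^{p-1}\frac{(-1)^{k-1}}{k}u^k,\qquad
\chi(1+u)=T(\log(1+u)).$$
For $v\in V$, order $E(v)$ in any way and put
$$\pi_v=\prod_{e\in E(v)}(1+x_e)-\ell_v.$$
Note that $\pi_v\in1+F_v^2\subseteq1+B$.

\begin{lemma}\label{lem:character}
The map $\chi\colon1+B\to\FF_p$ has the following properties.
\begin{itemize}
\item[(a)] It is a homomorphism, and it is invariant under conjugation by $U$.
\item[(b)] The value $\chi(1+u)$ depends only on $u$ modulo $K$.
\item[(c)] Any commutator of two elements of $1+F_v$ lies in $\ker\chi$. So does $(1+x_e)^p$, for each $e\in E$.
\item[(d)] We have $\chi(\pi_v)=0$ for $v\ne o$, and $\chi(\pi_o)=-1$.
\end{itemize}
\end{lemma}
\begin{proof}
As $\log(1+u)\in B$, Lemma~\ref{lem:forms} gives
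\begin{equation}\label{eqn:commutative}
\chi(1+u)=S(\log(1+\bar u)).
\end{equation}
In commuting variables $\xi,\eta$, the truncated logarithm satisfies
$$\log\bigl((1+\xi)(1+\eta)\bigr)\equiv\log(1+\xi)+\log(1+\eta)\pmod{(\xi,\eta)^p},$$
and all denominators are prime to $p$. Since $B^p=0$, it follows from \eqref{eqn:commutative} that $\chi$ is a homomorphism. Conjugation does not change $\bar u$, so (a) holds. Part (b) holds because $\log$ is a polynomial and $T(K)=0$.

Let $a,b\in F_v$. Then $ab-ba\in B$, so the commutator of $1+a$ and $1+b$ lies in $1+B$. Its image in $P$ is $1$, so it lies in $\ker\chi$ by \eqref{eqn:commutative}. Also $(1+x_e)^p=1+x_e^p$ and $\chi(1+x_e^p)=T(x_e^p)=0$, as $f$ vanishes on constant tuples. This proves (c).

For (d), observe that $\bar\pi_v=1+\sigma_2+\cdots+\sigma_p$, where $\sigma_k$ is the $k$-th elementary symmetric polynomial in the letters $x_e$ with $e\in E(v)$. If $v$ is a row, then $S$ vanishes on every monomial in these letters, so $\chi(\pi_v)=0$.

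Let $v=j$ be a column. On a monomial of degree $p$ in these letters, $S$ takes the value $h_0(j,\ldots,j)$ if the monomial is squarefree, and $0$ otherwise. The part of $\log\bar\pi_j$ of degree $p$ is $\sigma_p$ plus a linear combination of products $\sigma_{k_1}\cdots\sigma_{k_r}$ with $r\ge2$, all $k_s\ge2$, and $k_1+\cdots+k_r=p$. In such a product each squarefree monomial has coefficient $p!/(k_1!\cdots k_r!)$, which is divisible by $p$. Therefore
$$\chi(\pi_j)=S(\sigma_p)=\binom{2p-1}{p}h_0(j,\ldots,j)=h_0(j,\ldots,j).$$
Now apply Lemma~\ref{lem:functions}(c).
\end{proof}

\begin{proposition}\label{prop:completion}
Every non-orientable rectangular amalgam over $K_{2p-1,2p}$ has a normal completion that is a finite $p$-group of class at most $p$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:classification} we may assume that $c_v(\delta)=0$ for $v\ne o$ and that $c=c_o(\delta)\ne0$.

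Let $U'$ and $C$ be the images of $U$ and $1+B$ in the group of units of $F/K$. By parts (a), (b) and (d) of Lemma~\ref{lem:character}, $\chi$ induces a surjective homomorphism $\chi'\colon C\to\FF_p$ that is invariant under conjugation by $U'$. Put $D=U'/\ker\chi'$. This is a finite $p$-group of class at most $p$, and the image of $C$ in $D$ is central of order $p$. The image of $\pi_o$ generates this subgroup, so it equals $z^c$ for some generator $z$.

Let $g_e$ be the image of $1+x_e$, and let $N_v$ be generated by $z$ and the image of $1+F_v$. Then $N_v$ is normal in $D$ and contains $g_e$ for all $e\in E(v)$. By Lemma~\ref{lem:character}(c), $N_v$ is abelian and $g_e^p=1$. Since $\ell_v\in K$, the product of the $g_e$ over $E(v)$ is the image of $\pi_v$. This is $1$ for $v\ne o$ and $z^c$ for $v=o$. So \eqref{eqn:lines} holds.
\end{proof}

For the orientable class, the cyclic completion in Corollary~\ref{cor:abelian} is normal. Hence Propositions~\ref{prop:classification} and~\ref{prop:completion} and Corollary~\ref{cor:abelian} together prove Theorem~\ref{main:amalgams}.

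\begin{corollary}\label{cor:matrices}
There is a $(2p-1)\times2p$ array of unitary matrices of order dividing $p$ with the following properties. The matrices in any row or column commute. Their product is the identity, except in one column, where it is the scalar $\exp(2\pi\sqrt{-1}/p)$.
\end{corollary}
\begin{proof}
Take $c=1$ above, and represent $D$ by inducing the character $z\mapsto\exp(2\pi\sqrt{-1}/p)$ of the central subgroup $\langle z\rangle$.
\end{proof}

\section{An identity for linear lattices}\label{sec:identity}
We return to an arbitrary diagram $\Gamma$ as in Section~\ref{sec:amalgams}.

\begin{definition}\label{dfn:identity}
Take variables $a_v,a_v'$ for $v\in V$. For $(i,j)\in E$ put $d_{i,j}=(a_i\vee a_j)\wedge(a_i'\vee a_j')$. The \emph{identity of $\Gamma$} is $\lambda_\Gamma\le\rho_\Gamma$, where
\begin{align*}
\lambda_\Gamma&=a_o\wedge\Bigl(a_o'\vee\bigwedge_{v\ne o}(a_v\vee a_v')\Bigr),\\
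\rho_\Gamma&=\Bigl(\bigvee_{v\ne o}a_v\Bigr)\vee
\bigwedge_{(i,j)\in E}\Bigl(d_{i,j}\vee\bigvee_{v\ne i,j}a_v\Bigr).
\end{align*}
\end{definition}

The term $\lambda_\Gamma$ and the terms $d_{i,j}$ have the same shape as in the Arguesian identity and Haiman's higher Arguesian identities \cite{Hai85,Hai87}. As in those papers, the proof works with points of the underlying set.

Let $L$ be a lattice of permuting equivalence relations on a set $\Omega$. We write $s\equiv t\ (a)$ if $(s,t)\in a$, and we read an empty join as the relation of equality.

\begin{lemma}\label{lem:corner}
Let $W$ be a finite non-empty set and let $s\in\Omega$. For each $v\in W$, let $a_v\in L$ and $r_v\in\Omega$ satisfy $s\equiv r_v\ (a_v)$. Then there is a point $u$ such that
$$u\equiv r_v\ \Bigl(\bigvee_{w\in W\setminus\{v\}}a_w\Bigr)\qquad\mbox{for all }v\in W.$$
Any such point satisfies $u\equiv s\ (\bigvee_{w\in W}a_w)$.
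\end{lemma}
\begin{proof}
The last claim follows by transitivity. For the first we use induction on $|W|$. If $W=\{v\}$, take $u=r_v$. Otherwise write $W=W'\cup\{k\}$ with $k\notin W'$, let $u'$ be a point for $W'$, and put $b=\bigvee_{w\in W'}a_w$. Then $u'\equiv s\ (b)$ and $s\equiv r_k\ (a_k)$. Since $b$ and $a_k$ permute, there is a point $u$ with $u'\equiv u\ (a_k)$ and $u\equiv r_k\ (b)$. The second relation is the one required for $v=k$. The first, together with the choice of $u'$, gives those for $v\in W'$.
\end{proof}

\begin{proposition}\label{prop:identity}
The identity of $\Gamma$ holds in every linear lattice.
\end{proposition}
\begin{proof}
Give the variables values in $L$, and let $(s,r_o)\in\lambda_\Gamma$. Then $s\equiv r_o\ (a_o)$. As joins are relational products, there is a point $t$ with $r_o\equiv t\ (a_o')$ and $s\equiv t\ (a_v\vee a_v')$ for all $v\ne o$. For the same reason we can choose points $r_v$ ($v\ne o$) so that
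$$s\equiv r_v\ (a_v)\quad\mbox{and}\quad r_v\equiv t\ (a_v')\qquad\mbox{for all }v\in V.$$
Passing through $s$ and through $t$, we see that $r_i\equiv r_j\ (d_{i,j})$ for all $(i,j)\in E$.

Apply Lemma~\ref{lem:corner} to $W=I$ and to $W=J$, and call the resulting points $u_I$ and $u_J$. For each $(i,j)\in E$, the sequence $u_I,r_i,r_j,u_J$ shows that
$$u_I\equiv u_J\ \Bigl(d_{i,j}\vee\bigvee_{v\ne i,j}a_v\Bigr).$$
So $(u_I,u_J)$ lies in the meet of all these relations. The pairs $(s,u_I)$ and $(u_J,r_o)$ both lie in $\bigvee_{v\ne o}a_v$. Hence $(s,r_o)\in\rho_\Gamma$.
\end{proof}

\section{Twists and lattices of normal subgroups}\label{sec:twists}
Let $D$ be a normal completion of a rectangular amalgam over $\Gamma$, with abelian normal subgroups $N_v$ as in Definition~\ref{dfn:completion}. We now make the twist visible in a lattice of normal subgroups. The construction rests on a standard observation of commutator theory \cite{FreMcK87}: the diagonal copy of an abelian normal subgroup $N$ is normal in the fibre product of two copies of $D$ over $D/N$.

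\begin{definition}
Let $\widehat D$ be the subgroup
$$\widehat D=\{(g;(g_v)_{v\in V})\in D\times D^V\mid g_v\in gN_v\mbox{ for all }v\in V\}.$$
For $v\in V$, let $L_v$ consist of its elements with $g_v=1$, and let $L_v'$ consist of its elements with $g_v=g\in N_v$.
\end{definition}

The subgroup $L_v$ is the kernel of a projection, so it is normal in $\widehat D$. The subgroup $L_v'$ is normal as well. Indeed, $N_v$ is abelian, so two elements in the same coset of $N_v$ act on $N_v$ in the same way.

\begin{proposition}\label{prop:failure}
If the amalgam is non-orientable, then the dual of the identity of $\Gamma$ fails in $\cN(\widehat D)$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:classification} and \eqref{eqn:lines}, there are elements $g_e\in N_i\cap N_j$, for $e=(i,j)\in E$, such that
\begin{equation}\label{eqn:twist}
\prod_{e\in E(v)}g_e=1\quad(v\ne o),\qquad\prod_{e\in E(o)}g_e\ne1.
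\end{equation}
Substitute $L_v$ for $a_v$ and $L_v'$ for $a_v'$. The dual identity is $\rho_\Gamma^*\le\lambda_\Gamma^*$, where
\begin{align*}
\lambda_\Gamma^*&=L_o\Bigl(L_o'\cap\prod_{v\ne o}(L_v\cap L_v')\Bigr),\\
\rho_\Gamma^*&=\Bigl(\bigcap_{v\ne o}L_v\Bigr)\cap
\prod_{(i,j)\in E}\Bigl(d_{i,j}^*\cap\bigcap_{v\ne i,j}L_v\Bigr),
\end{align*}
and $d_{i,j}^*=(L_i\cap L_j)(L_i'\cap L_j')$.

Every element of $L_v\cap L_v'$ has first coordinate $1$, and hence so does every product of such elements. An element of $L_o'$ with first coordinate $1$ lies in $L_o$. Therefore $\lambda_\Gamma^*=L_o$.

For $e=(i,j)$, let $\gamma_e\in\widehat D$ have the entry $g_e$ at $i$ and at $j$, and the entry $1$ in all other coordinates, including the first. Let $\Delta_e\in\widehat D$ have the entry $g_e$ in every coordinate. Then $\Delta_e\in L_i'\cap L_j'$ and $\gamma_e\Delta_e^{-1}\in L_i\cap L_j$. It follows that
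$$\gamma_e\in d_{i,j}^*\cap\bigcap_{v\ne i,j}L_v.$$
Let $\gamma$ be the product of all the $\gamma_e$, in any order. Its coordinate at $v$ is $\prod_{e\in E(v)}g_e$. By \eqref{eqn:twist}, $\gamma$ lies in $L_v$ for all $v\ne o$, but not in $L_o$. Thus $\gamma\in\rho_\Gamma^*$ and $\gamma\notin\lambda_\Gamma^*$.
\end{proof}

To see that the nilpotency class cannot be lowered we use two known facts.

\begin{lemma}\label{lem:small class}
If $G$ is an abelian group, or a finite $p$-group of class less than $p$, then the dual of $\cN(G)$ is linear.
\end{lemma}
\begin{proof}
Let $G$ be abelian, and send each subgroup to its annihilator in ${\rm Hom}(G,{\mathbb Q}/{\mathbb Z})$. As ${\mathbb Q}/{\mathbb Z}$ is an injective cogenerator, this map is injective and interchanges sums and intersections. So the dual of $\cN(G)$ embeds in the subgroup lattice of an abelian group, which is linear.

By the Lazard correspondence \cite{Laz54} (see also \cite[Ch.~10]{Khu98}), a finite $p$-group of class less than $p$ carries the structure of a Lie ring whose ideals are exactly the normal subgroups. Thus $\cN(G)$ is a sublattice of the subgroup lattice of the additive group of this ring, and the first case applies.
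\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:duality}]
Let $\Gamma=K_{2p-1,2p}$. Its identity holds in all linear lattices by Proposition~\ref{prop:identity}. Take $D$ as in Proposition~\ref{prop:completion} and put $G=\widehat D$. As a subgroup of a finite power of $D$, this is a finite $p$-group of class at most $p$. By Proposition~\ref{prop:failure} the dual identity fails in $\cN(G)$, so the dual of $\cN(G)$ is not linear. Lemma~\ref{lem:small class} now shows that the class of $G$ is exactly $p$. It also gives the last assertion of the theorem.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{main:classes} and~\ref{main:abelian}]
Each class of lattices in Corollary~\ref{main:classes} satisfies the identity of every $\Gamma$. Each also contains a lattice $\cN(\widehat D)$ whose dual violates one of these identities. For a variety of groups containing the dihedral group of order $8$, take $\Gamma=K_{3,3}$ and the group $D$ of Remark~\ref{rem:square}; both $D$ and $\widehat D$ belong to the variety. In the other cases use the group of Theorem~\ref{main:duality}.

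Finally, by Lemma~\ref{lem:small class} and Proposition~\ref{prop:identity}, the dual of the identity of $K_{2p-1,2p}$ holds in the subgroup lattice of every abelian group. It fails in $\cN(G)$ for the $p$-group $G$ above, which proves Corollary~\ref{main:abelian}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ark12} A.~Arkhipov, Extending and characterizing quantum magic games, arXiv:1209.3819.
\bibitem{BlaMatZie15} P.~V.~M.~Blagojevi\'c, B.~Matschke, G.~M.~Ziegler, Optimal bounds for the colored Tverberg problem, J. Eur. Math. Soc. 17 (2015) 739--754.
\bibitem{BloHof09} R.~J.~Blok, C.~G.~Hoffman, A classification of Curtis-Tits amalgams, arXiv preprint, July 2009.
\bibitem{CleLiuSlo17} R.~Cleve, L.~Liu, W.~Slofstra, Perfect commuting-operator strategies for linear system games, J. Math. Phys. 58 (2017) 012202.
\bibitem{FreMcK87} R.~Freese, R.~McKenzie, Commutator theory for congruence modular varieties, London Math. Soc. Lecture Note Ser. 125, Cambridge Univ. Press, 1987.
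\bibitem{Hai85} M.~Haiman, Proof theory for linear lattices, Adv. in Math. 58 (1985) 209--242.
\bibitem{Hai87} M.~Haiman, Arguesian lattices which are not linear, Bull. Amer. Math. Soc. 16 (1987) 121--123.
\bibitem{HutCze78} G.~Hutchinson, G.~Cz\'edli, A test for identities satisfied in lattices of submodules, Algebra Universalis 8 (1978) 269--309.
\bibitem{Jon53} B.~J\'onsson, On the representation of lattices, Math. Scand. 1 (1953) 193--206.
\bibitem{Jon54} B.~J\'onsson, Modular lattices and Desargues' theorem, Math. Scand. 2 (1954) 295--314.
\bibitem{Jon72} B.~J\'onsson, The class of Arguesian lattices is self-dual, Algebra Universalis 2 (1972) 396.
\bibitem{Khu98} E.~I.~Khukhro, $p$-Automorphisms of finite $p$-groups, London Math. Soc. Lecture Note Ser. 246, Cambridge Univ. Press, 1998.
\bibitem{Laz54} M.~Lazard, Sur les groupes nilpotents et les anneaux de Lie, Ann. Sci. \'Ecole Norm. Sup. 71 (1954) 101--190.
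\bibitem{Mer90} N.~D.~Mermin, Simple unified form for the major no-hidden-variables theorems, Phys. Rev. Lett. 65 (1990) 3373--3376.
\bibitem{Mil54} J.~Milnor, Link groups, Ann. of Math. 59 (1954) 177--195.
\bibitem{PalSza95} P.~P.~P\'alfy, Cs.~Szab\'o, An identity for subgroup lattices of abelian groups, Algebra Universalis 33 (1995) 191--195.
\bibitem{Per90} A.~Peres, Incompatible results of quantum measurements, Phys. Lett. A 151 (1990) 107--108.
\bibitem{QasWal20} H.~Qassim, J.~J.~Wallman, Classical vs quantum satisfiability in linear constraint systems modulo an integer, J. Phys. A 53 (2020) 385304.
\bibitem{SloZha24} W.~Slofstra, L.~Zhang, Operator solutions of linear systems and small cancellation, preprint, 2024.
\bibitem{Wor24} D.~R.~Worley, A survey of lattice properties: modular, Arguesian, linear, and distributive, arXiv:2403.19677.
\end{thebibliography}
\end{document}
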